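\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate,mathrsfs}
\usepackage[left=2.8cm,top=2.6cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Mo}{{\sf M}}
\newcommand{\Qu}{{\sf Q}}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\HH}{H}
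\DeclareMathOperator{\hh}{h}

\begin{document}

\title[Connectedness theorems on prime Fano threefolds]
{Connectedness of Chow varieties and Hilbert schemes\\
of curves on prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth prime Fano threefold with very ample
anticanonical class. A rank $2$ bundle with minimal second Chern class
turns a blowing-up of $X$ into an elliptic fibration over the plane.
We use this fibration to show that every curve in $X$, whatever its
genus, can be deformed through effective cycles to a multiple of a
line. Thus the Chow variety of curves of degree $d$ in $X$ is connected
for all $d$.

We deduce an analogue of Hartshorne's connectedness theorem: the
Hilbert scheme $\Hilb_{dt+n}(X)$ is connected for $n\gg0$, and so is the
corresponding Quot scheme of any reflexive sheaf.
\end{abstract}

\maketitle

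\section{Introduction}

Let $X$ be a smooth complex projective threefold with
$\Pic(X)=\langle H_X\rangle$, $H_X$ ample. Write
$\Mo_X(r,c_1,c_2,c_3)$ for the moduli scheme of semistable sheaves on
$X$ with the indicated rank and Chern classes. In rank $1$ this is a
Hilbert scheme of curves. These schemes usually have many irreducible
components, and the first global question about them is whether they
are connected.

For $X=\p^3$ and $r=1$ the answer is Hartshorne's theorem \cite{Har}.
Spaces of stable maps to homogeneous varieties are connected as well,
see \cite{KP}. Both proofs move an arbitrary curve to a special one by
means of a group action. For connectedness in rank $2$ on $\p^3$, with
small $c_2$, see \cite{JMT}.

We shall be concerned with {\it prime} Fano threefolds, those with
$-K_X=H_X$. Here, as a rule, no positive-dimensional group acts, and
what is known regards particular components. Families of rational
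curves are classified in \cite{LT}, \cite{BLRT}. Brambilla and Faenzi
construct a series of components $\Mo(d)$ of $\Mo_X(2,1,d,0)$ by
elementary transformations along lines, and describe them as
Brill--Noether loci in genus $7$ and $9$, see \cite{BF7}, \cite{BF9}.

The results which apply to {\it all} curves require an auxiliary
curve. By Bloch and Srinivas \cite{BS}, two curves $Z,Z'\subset X$ of
the same degree are algebraically equivalent. This means that $Z+R$ can
be deformed to $Z'+R$, for some effective cycle $R$ of unknown degree.
Koll\'ar and Tian \cite{KT} lift such equivalences to stable maps.
Likewise, the theorem of Tian and Zong \cite{TZ} expresses a curve on a
rationally connected variety by rational curves, with coefficients of
both signs. Mori's bend and break \cite{Mor} does stay among effective
cycles, but in characteristic zero it asks that the degree be large
compared with the genus, whereas the genus may be quadratic in the
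degree.

Our purpose is to show that no auxiliary curve is needed. We denote by
$\Chow_d(X)$ the Chow variety of effective $1$-cycles of degree $d$.

\begin{thm*}
Let $X$ be a smooth prime Fano threefold with $-K_X$ very ample, and
let $d\geq1$.
\begin{enumerate}[A)]
\item\label{A} The variety $\Chow_d(X)$ is connected. In other words,
every curve of degree $d$ is joined, by a chain of families of
effective cycles, to $d$ times a line.
\item\label{B} Let $E\neq0$ be a reflexive sheaf on $X$. For $n\gg0$,
the scheme of quotients of $E$ with Hilbert polynomial $dt+n$ is
connected. In particular $\Hilb_{dt+n}(X)$ is connected for $n\gg0$.
\end{enumerate}
\end{thm*}

The threefold $X$ is not assumed to be general. Very ampleness excludes
only the sextic double solids and the double covers of a quadric. Some
lower bound on $n$ is necessary, see Remark \ref{rmk:bound}. In genus
$9$ we deduce that, for $c_3\ll0$, all sheaves of $\Mo_X(2,1,d,c_3)$
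whose double dual lies in one of the components $\Mo(d')$ belong to a
single connected component (Corollary \ref{cor:rank2}). We do not
settle whether the whole moduli space is connected in rank $2$.

The idea for part \eqref{A} is to use the bundles with minimal $c_2$,
which in genus $9$ are those parametrized by the plane quartic of
\cite{BF9}. Three sections of such a bundle give a blowing-up $Y$ of
$X$ and an elliptic fibration $Y\to\p^2$, under which a line pulls back
to $-K_Y$. A curve of anticanonical degree $n$ in $Y$ has at least $n$
parameters, for any genus, and projects to a plane curve of degree $n$.
But it takes only $n-1$ conditions for a plane curve of degree $n$ to
contain a line. So the curve either breaks or moves into an
anticanonical surface, where it can be broken by linear equivalence.

Section \ref{sec:prel} collects the results we quote. In Section
\ref{sec:geom} we construct the fibration and deal with curves of
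degree at most $3$. Parts \eqref{A} and \eqref{B} are proved in
Sections \ref{sec:chow} and \ref{sec:quot} respectively.

\section{Definitions and preliminary results}\label{sec:prel}

We work over $\C$. The {\it genus} of an integral curve is the genus of
its normalization. For a projective variety $Y$, let $\Chow(Y)$ be the
disjoint union of the Chow varieties of effective $1$-cycles, see
\cite[Chapter I]{Kol}. Its connected components are projective. We
write $Z\sim Z'$ if $Z$ and $Z'$ lie in the same connected component.
This relation is compatible with sums and with push-forward. On a
smooth surface, it is implied by linear equivalence. A cycle is
{\it integral} if it is an integral curve with multiplicity one. We say
that a connected component of $\Chow(Y)$ is {\it unbreakable} if all its
members are integral.

\begin{lem}\label{lem:dim}
Let $Z$ be an integral curve of genus $\gamma$ in a smooth projective
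threefold $Y$. Then $Z$ lies in a closed irreducible subset of
$\Chow(Y)$, of dimension at least $-K_Y\cdot Z$, whose general member
is integral of genus $\gamma$.
\end{lem}

\begin{proof}
At the normalization of $Z$, the space of stable maps of genus $\gamma$
has dimension at least $-K_Y\cdot Z+(\dim Y-3)(1-\gamma)=-K_Y\cdot Z$.
Maps with smooth source which are birational onto their image form an
open subset, and such a map is determined by its image.
\end{proof}

We will use the following results on rational curves. The first two are
Mori's bend and break, see \cite{Mor} and \cite[II.5]{Kol}. The third
is due to Cho, Miyaoka and Shepherd-Barron,
\cite[Theorem 0.1]{CMS}. The last one goes back to Bogomolov and
Mumford, see the appendix to \cite{MM} and
\cite[Proposition 2.5]{BHT}.

\begin{thm}\label{thm:known}
Let $Y$ be a smooth projective threefold and $Z\subset Y$ an integral
curve.
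\begin{enumerate}[i)]
\item\label{k1} If $Z$ has genus $1$ and $-K_Y\cdot Z\geq4$, then
$Z\sim Z'$ for a cycle $Z'$ having a rational component.
\item\label{k2} A complete family of integral rational curves has only
finitely many members through two distinct points.
\item\label{k3} If an irreducible component of the space of rational
curves in $Y$ is complete, and its members join two general points of
$Y$, then $Y\cong\p^3$.
\item\label{k4} On a projective K3 surface, every nonzero effective
divisor is linearly equivalent to a sum of rational curves.
\end{enumerate}
\end{thm}

From now on, $X$ is a smooth prime Fano threefold, embedded in
$\p^{g+1}$ by $H_X=-K_X$, where $H_X^3=2g-2$. We refer to
\cite[Chapter 4 and \S12.2]{IP} for the following facts. One has
$H_X\cdot c_2(X)=24$. The possible values of the genus $g$ and of the
topological Euler characteristic $e(X)$ are:
\begin{equation}\label{eq:table}
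\begin{array}{c|ccccccccc}
g&3&4&5&6&7&8&9&10&12\\ \hline
e(X)&-56&-36&-24&-16&-10&-6&-2&0&4
\end{array}
\end{equation}
For $g=3$ the threefold is a quartic, for $g=4$ it is the intersection
of a cubic and a quadric of rank at least $5$, and for $g\geq5$ it is
cut out by quadrics. It contains no planes. The Hilbert scheme
$\sH^0_1(X)$ of lines has pure dimension $1$, and it is irreducible if
$X$ is general. A general quartic threefold contains pairs of incident
lines, and its Hilbert scheme of conics is irreducible, see \cite{CMW}.

Finally, set $m_g=\lceil g/2\rceil+1$. We need the following result,
for which we refer to \cite[Section 3]{BFacm}. In even genus $g\geq6$
the bundle in question is Mukai's bundle.

\begin{thm}\label{thm:bundle}
If $g\geq4$, there is a globally generated rank $2$ bundle $F$ on $X$
with $c_1(F)=H_X$ and $H_X\cdot c_2(F)=m_g$, such that
$\HH^1(X,F(t))=\HH^2(X,F(t))=0$ for all $t$.
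\end{thm}

\section{Geometry of prime Fano threefolds}\label{sec:geom}

\subsection{An elliptic fibration}

For a quartic, the fibration below is the classical projection from a
line, used for instance in \cite{HT}.

\begin{prop}\label{prop:fib}
There are a smooth connected curve $\Lambda\subset X$, with blowing-up
$Y\to X$, and a surjective morphism $\pi:Y\to\p^2$ such that:
\begin{enumerate}[i)]
\item $\OO_Y(-K_Y)\cong\pi^*\OO_{\p^2}(1)$;
\item the preimage of every line is an integral surface;
\item the general fibre is a smooth connected curve of genus $1$, and
the components of every fibre are curves of genus at most $1$.
\end{enumerate}
\end{prop}

\begin{proof}
If $g=3$, let $\Lambda$ be a line and $\pi$ the projection from it. The
fibres are plane cubics.

If $g\geq4$, take three general sections $s_0,s_1,s_2$ of the bundle
$F$ of Theorem \ref{thm:bundle}, and set:
\[
Y=\{(x,t)\in X\times\p^2\mid t_0s_0(x)+t_1s_1(x)+t_2s_2(x)=0\}.
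\]
By global generation, $Y$ is smooth and is the blowing-up of the smooth
curve $\Lambda$ where $\OO_X^3\to F$ drops rank. Adjunction gives i).
The fibres of $\pi$ are zero loci of sections of $F$. A general one,
say $T$, is a smooth curve of degree $m_g$ with trivial canonical
bundle. We have exact sequences:
\[
0\to\OO_X(-1)\to F(-1)\to\cI_T\to0,\qquad
0\to F(-2)\to\OO_X(-1)^3\to\cI_\Lambda\to0.
\]
They give $\HH^1(X,\cI_T)=\HH^1(X,\cI_\Lambda)=0$, so $T$ and $\Lambda$
are connected.

In both cases the exceptional divisor is irreducible, of class
$H_X+K_Y$. It has positive degree on a general fibre, so it dominates
$\p^2$ and is not contained in the preimage of a line. That preimage is
therefore the strict transform of a hyperplane section of $X$, which is
integral because $H_X$ generates $\Pic(X)$. This proves ii), and
implies that no fibre contains a surface. By stable reduction, every
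component of a fibre is dominated by a curve of genus at most $1$.
\end{proof}

Let $\Delta\subsetneq\p^2$ be the closed set over which $\pi$ is not
smooth. For a line $\lambda\subset\p^2$ we put
$S_\lambda=\pi^{-1}(\lambda)$, and we let $S'_\lambda$ be the minimal
resolution of its normalization. The dualizing sheaf of $S_\lambda$ is
trivial, and $\HH^1(\OO_{S_\lambda})=0$ because
$\HH^1(\OO_Y)=\HH^2(\omega_Y)=0$. Hence $-K_{S'_\lambda}$ is linearly
equivalent to an effective divisor. This divisor is zero only when
$S_\lambda$ has at worst rational double points, and then $S'_\lambda$
is a K3 surface.

\subsection{Lines and plane curves contained in $X$}

\begin{lem}\label{lem:lines}
The scheme $\sH^0_1(X)$ is connected.
\end{lem}

\begin{proof}
Put $X$ in a family over a smooth irreducible base $V$, whose general
member is a general threefold of genus $g$. Each component of the
relative Hilbert scheme of lines has dimension at least $\dim V+1$. The
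fibres have dimension $1$, so each component dominates $V$. The general
fibre is connected and $V$ is normal. By Stein factorization all fibres
are connected.
\end{proof}

\begin{lem}\label{lem:plane}
No unbreakable component of $\Chow(X)$ contains a plane cubic. If
$g=3$, none contains a conic.
\end{lem}

\begin{proof}
Let $g=3$. The pairs formed by a conic in $\p^4$ and a quartic
containing it form an irreducible variety. By Stein factorization, the
Hilbert scheme of conics of {\it every} quartic is connected. It has a
non-integral member, by specialization from a general quartic. This
proves the second statement. The plane cubics in $X$ are residual to
lines, so by Lemma \ref{lem:lines} they form a connected family. The
plane of a non-integral conic gives a non-integral member of this
family.

Let $g=4$. The plane of a cubic $Z\subset X$ lies in the quadric $Q$
containing $X$. Each connected family of planes in $Q$ has a member
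containing a given line of $X$. Intersecting the planes of the family
with $X$, we join $Z$ to a non-integral cycle.

For $g\geq5$ there are no plane cubics, as $X$ is an intersection of
quadrics and contains no plane.
\end{proof}

\subsection{Conics and twisted cubics contained in $X$}

These curves have too few parameters for bend and break. We use instead
the double point formula.

\begin{prop}\label{prop:low}
There is no unbreakable component in $\Chow_2(X)$ or $\Chow_3(X)$.
\end{prop}

\begin{proof}
Suppose that there is one, of degree $d\in\{2,3\}$. By Lemma
\ref{lem:plane} all its members are smooth rational curves, and by
Lemma \ref{lem:dim} its dimension is at least $d$. Taking a subvariety
and resolving singularities, we find a smooth projective variety $B$ of
dimension $d$, a smooth $\p^1$-fibration $p:\UU\to B$ and a morphism
$f:\UU\to X$ which embeds each fibre, such that $B\to\Chow_d(X)$ is
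generically finite.

We compute in rational cohomology, omitting $p^*$ and $f^*$. Set
$D=2g-2$, $\tau=c_1(T_{\UU/B})$ and $u=\frac d2\tau$. Then $1,u$ is a
basis of $\HH^*(\UU)$ over $\HH^*(B)$, and:
\[
u^2=\beta,\qquad H_X=u+L,\qquad
\text{with $\beta\in\HH^4(B)$, $L\in\HH^2(B)$.}
\]
Since $p_*u=d$, we get:
\[
p_*H_X=d,\quad p_*H_X^2=2dL,\quad p_*H_X^3=d(\beta+3L^2),\quad
p_*H_X^4=4d(\beta L+L^3).
\]
The class $p_*H_X^2$ is the pull-back of the hyperplane class of the
Chow embedding, so $L^d>0$.

The normal bundle $N=f^*T_X/T_{\UU/B}$ is locally free of rank $2$,
with:
\[
c_2(N)=\tfrac{24}{D}H_X^2-\tau(H_X-\tau).
\]
Under $f\times f:\UU\times_B\UU\to X\times X$, the scheme-theoretic
preimage of the diagonal is the relative diagonal, a divisor isomorphic
to $\UU$. The excess bundle is $N$. By \cite[Theorem 6.3]{Ful}, the
class of the diagonal of $X$ pulls back to the push-forward of $c_2(N)$
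from this divisor.

The class of the diagonal is $\frac1D\sum_{i=0}^3H_X^i\times H_X^{3-i}$
plus a term in $\HH^3(X)\otimes\HH^3(X)$. A class in $\HH^3(X)$ is
killed by $H_X=u+L$, because $\HH^5(X)=0$. So its pull-back to $\UU$
has the form $(u-L)a$, with $a\in\HH^1(B)$. Projecting to the first
factor we obtain, for some $\Theta\in\HH^2(B)$:
\[
\tfrac dD\,(2\beta+6L^2+4uL)+(u-L)\Theta=c_2(N).
\]
Compare the coefficients of $1$ and $u$, and eliminate $\Theta$. The
result is:
\begin{equation}\label{eq:double}
\Bigl(24-2d-\frac{2D}d+\frac{4D}{d^2}\Bigr)\beta
+\Bigl(72-10d-\frac{2D}d\Bigr)L^2=0.
\end{equation}

Let $d=3$. From $H_X^4=0$ we get $\beta L=-L^3$. Multiplying
\eqref{eq:double} by $L$ then gives $D=54$, which is absurd.

Let $d=2$. Now \eqref{eq:double} reads $20\beta=(D-52)L^2$. Integrating
the equality $c_3(T_X)=\tau\,c_2(N)$ over $\UU$, we find
$e(X)(\beta+3L^2)=24(\beta+L^2)$. Therefore:
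\begin{equation}\label{eq:euler}
e(X)\,(D+8)=24\,(D-32).
\end{equation}
By \eqref{eq:table} this holds only for $g=3$, a case covered by Lemma
\ref{lem:plane}.
\end{proof}

\begin{rmk}
With $-K$ in place of $H_X$, the computation applies to the lines on
Fano threefolds of higher index, and this provides a check. The value
$D=54$ is the anticanonical degree of the quadric, while
\eqref{eq:euler} holds for the cubic threefold, where $D=24$ and
$e=-6$.
\end{rmk}

\section{Breaking curves of arbitrary genus}\label{sec:chow}

In this section we establish part \eqref{A} of the main theorem.

\begin{thm}\label{thm:chow}
For every $d\geq1$, the variety $\Chow_d(X)$ is connected.
\end{thm}

Most of the work takes place on the threefold $Y$ of Proposition
\ref{prop:fib}. The next two lemmas concern an unbreakable component
$\sK$ of $\Chow(Y)$. We let $n$ be the anticanonical degree of its
members, and assume $n>0$. Push-forward by $\pi$ then maps $\sK$ to the
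linear system $|\OO_{\p^2}(n)|$.

\begin{lem}\label{lem:fibre}
Let $P\subset\p^2$ be an integral curve. The set of $Z\in\sK$ with
$\pi_*Z=kP$ has dimension at most $k$.
\end{lem}

\begin{proof}
Fix a smooth point $y$ of $P$. Let $B$ be a closed irreducible subset
of our set, with $\dim B>0$. Its members sweep out a surface in
$\pi^{-1}(P)$ which maps onto $P$, hence has infinitely many points
over $y$. The members through any such point form a closed subset of
dimension at least $\dim B-1$.

If our set had dimension greater than $k$, we could repeat this step
$k+1$ times, and find a member with $k+1$ distinct points over $y$.
This is impossible for an integral curve of degree $k$ over $P$.
\end{proof}

\begin{lem}\label{lem:surface}
Assume that all members of $\sK$ have genus at least $2$, and that one
of them, say $Z$, lies in $S_\lambda$. Then $\lambda\subset\Delta$.

If moreover $Z\not\subset\Sing(S_\lambda)$, then
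$S'_\lambda\to\lambda$ factors through a fibration
$S'_\lambda\to C$ with general fibre $\p^1$, where $C\to\lambda$ has
degree $n$.
\end{lem}

\begin{proof}
The curve $Z$ dominates $\lambda$. If it lies in $\Sing(S_\lambda)$,
then $\lambda\subset\Delta$ and there is nothing more to prove.
Otherwise there are integral curves on $S'=S'_\lambda$ whose
push-forward belongs to $\sK$, for instance the strict transform of
$Z$. Choose one, $Z'$, of minimal degree for some polarization of $S'$.
It maps birationally onto a member of $\sK$, so its genus is at least
$2$.

Every divisor in $|Z'|$ pushes forward to a member of $\sK$, which is
integral. So all its components but one are contracted, and by
minimality the divisor is itself integral, of genus at least $2$. By
Theorem \ref{thm:known}.\ref{k4}, the surface $S'$ is not a K3 surface.
Thus $|-K_{S'}|$ contains a nonzero divisor $G$, and $S'$ is
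birationally ruled. Let $q$ be its irregularity.

Suppose that $|K_{S'}+Z'|$ contains a divisor $G'$. Then $G+G'$ belongs
to $|Z'|$, so $G'=0$ and $p_a(Z')=1$, a contradiction. From the
adjunction sequence of $Z'$ we deduce:
\[
0=\hh^0(S',K_{S'}+Z')\geq p_a(Z')-q.
\]
Hence $S'$ is ruled over a curve $C$ of genus $q\geq p_a(Z')\geq2$. The
curve $Z'$ is not rational, so it dominates $C$. By Hurwitz's formula
it has degree $1$ over $C$.

The components of a general fibre of $S'\to\lambda$ have genus at most
$1$, so they are contracted in $C$. Thus $S'\to\lambda$ factors through
$C$, and these components are rational, which shows
$\lambda\subset\Delta$. The degree of $C$ over $\lambda$ equals that of
$Z'$, namely $n$.
\end{proof}

\begin{prop}\label{prop:genus}
Every effective $1$-cycle on $Y$ is $\sim$-equivalent to a sum of
integral curves of genus at most $1$.
\end{prop}

\begin{proof}
By induction on the degree with respect to an ample divisor, it is
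enough to show that each unbreakable component $\sK$ has a member of
genus at most $1$. Suppose the contrary. Then the members of $\sK$ do
not lie in fibres of $\pi$, so their anticanonical degree $n$ is
positive. In fact $n\geq2$, since a curve with $n=1$ is birational to a
line.

By Lemma \ref{lem:dim}, there is a closed irreducible subset
$B\subset\sK$ with $\dim B\geq n$. Say that its general member has
degree $k$ over a plane curve of degree $m$, so that $n=km$. Then
$\pi_*B$ consists of the cycles $kP$, where $P$ runs through a closed
irreducible subset $A$ of $|\OO_{\p^2}(m)|$. Let $\delta$ be the
dimension of the general fibre of $B\to\pi_*B$. Lemma \ref{lem:fibre}
gives $\delta\leq k$, whence:
\begin{equation}\label{eq:count}
\dim A\geq km-\delta\geq k(m-1)\geq m-1.
\end{equation}

The curves containing a line form a closed subvariety $W$ of
codimension $m-1$ in the projective space $|\OO_{\p^2}(m)|$. So
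$A\cap W$ is nonempty, of dimension at least $\dim A-m+1$. Since the
members of $B$ are integral, each point of $A\cap W$ has the form
$m\lambda$, for a line $\lambda$. By Lemma \ref{lem:surface} we have
$\lambda\subset\Delta$, so $A\cap W$ is finite. Therefore equality
holds throughout \eqref{eq:count}. This means that $\delta=k$, and that
$m=1$ or $k=1$.

Fix $m\lambda\in A\cap W$. Infinitely many members of $B$ lie in
$S_\lambda$, because $\delta\geq1$. One of them is not contained in
$\Sing(S_\lambda)$, so we have the fibration $S'_\lambda\to C$ of Lemma
\ref{lem:surface}. We now exclude the two cases.

\smallskip
{\it Case $m=1$.} All members of $B$ lie in $S_\lambda$, and
$\dim B\geq2$. Choose two smooth points of $S_\lambda$ on the image of
a general fibre of $S'_\lambda\to C$. A closed subfamily of positive
dimension sweeps out $S_\lambda$, so some member of $B$ passes through
both points. Its strict transform has degree at least $2$ over $C$,
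hence at least $2n$ over $\lambda$. This is absurd.

\smallskip
{\it Case $k=1$.} The general member of $B$ is birational to a plane
curve of degree $n$. Its genus is at least $2$, so $n\geq4$. The fibre
of $\pi$ over a general point of $\lambda$ is reduced, since
$S_\lambda$ is integral, and it has $n$ components. It is also a fibre
of the smooth elliptic K3 surface lying over a general line. By
Kodaira's classification it has type $I_n$. Hence the $j$-invariant of
the fibres is a nonconstant rational function on $\p^2$.

On the other hand $\delta=1$, so the elliptic surface over a general
$P\in A$ has a one-parameter family of sections. This forces $j$ to be
constant on $P$. The integral curves on which $j$ is constant depend on
only one parameter, whereas $\dim A=n-1\geq3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chow}]
Let us show that $\Chow_d(X)$ has no unbreakable component $\sK$ for
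$d\geq2$. By Proposition \ref{prop:low} we may assume $d\geq4$.

Every integral curve in $X$ is the push-forward of one in $Y$. (For
$\Lambda$ itself, take a section of the exceptional divisor.) So, by
Proposition \ref{prop:genus}, some member of $\sK$ has genus at most
$1$. By Theorem \ref{thm:known}.\ref{k1}, some member is rational.

Take an irreducible component of the space of rational curves through
this member. It is complete, since $\sK$ is unbreakable, and its
dimension is at least $d\geq4$. The triples formed by one of its curves
and two points on that curve depend on at least $6$ parameters. By
Theorem \ref{thm:known}.\ref{k2} they dominate $X\times X$. Then
Theorem \ref{thm:known}.\ref{k3} gives $X\cong\p^3$, a contradiction.

It follows by induction on $d$ that every connected component of
$\Chow_d(X)$ contains a sum of $d$ lines. By Lemma \ref{lem:lines}, all
such sums lie in the same component.
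\end{proof}

\section{Connectedness of Hilbert and Quot schemes}\label{sec:quot}

Fix a reflexive sheaf $E\neq0$ on $X$ and an integer $d\geq1$. Let
$\Qu(n)$ be the projective scheme of quotients $E\to E/K$ with Hilbert
polynomial $dt+n$. We name a point of $\Qu(n)$ by its kernel $K$. Its
{\it cycle} is the $1$-cycle of the sheaf $E/K$. Part \eqref{B} of the
main theorem is the following statement.

\begin{thm}\label{thm:quot}
The scheme $\Qu(n)$ is connected for $n\gg0$.
\end{thm}

Let $K$ be a nonzero torsionfree sheaf. Its subsheaves of colength $1$
are parametrized by $\p(K)$. This scheme is connected, since it maps
properly onto $X$ with projective spaces as fibres. Applying this to
the universal kernel, we see that passing to a subsheaf of colength $1$
defines maps of finite sets:
\begin{equation}\label{eq:stab}
\pi_0(\Qu(n))\to\pi_0(\Qu(n+1)).
\end{equation}
We shall prove that their direct limit is a point, and that they are
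surjective for large $n$.

\begin{lem}\label{lem:limit}
The direct limit of the maps \eqref{eq:stab} has one element.
\end{lem}

\begin{proof}
Two kernels which agree outside a finite set have the same class in the
limit, as their intersection has finite colength in both. So the class
of $K$ depends only on its stalks at the generic points of the
components of its cycle.

Let us check that it depends only on the cycle. Let $C$ be a component,
with multiplicity $\mu$, generic point $\eta$ and function field
$\kappa$. The module $E_\eta$ is free, say of rank $r$, and the
completion of $\OO_{X,\eta}$ is isomorphic to $\kappa[[x,y]]$. So
$K_\eta$ is a $\kappa$-point of the projective $\C$-scheme $R$ of
submodules of colength $\mu$ in $\C[[x,y]]^r$. A general one-parameter
subgroup of the diagonal torus gives a map
$\mathbb A^1_\kappa\to R$ joining $K_\eta$ to a monomial submodule,
which is defined over $\C$. Moreover $R$ is connected, since the scheme
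of full flags of submodules maps onto it and is built by successive
projectivizations. So the monomial submodules are joined by chains of
complex curves.

It thus suffices to consider a smooth connected complex curve $T$ and a
family of stalks given by a map $T_\kappa\to R$, the stalks at the
other components being constant. Take the largest subsheaf of
$E\boxtimes\OO_T$ with these stalks. The quotient is supported on a
fixed curve times $T$ and has no $\OO_T$-torsion. It is therefore flat
over $T$, and defines a morphism from $T$ to some $\Qu(n)$. Hence the
class is constant along $T$.

We have obtained a surjective map from the set $\Chow_d(X)$ to the
limit. Given an irreducible curve in $\Chow_d(X)$, its generic point is
the cycle of a quotient of $E$, after a finite extension of the
function field. By properness of the Quot scheme, this quotient extends
to a flat family whose cycles cover the given curve. So our map is
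constant on every irreducible curve, and we conclude by Theorem
\ref{thm:chow}.
\end{proof}

\begin{lem}\label{lem:point}
For $n\gg0$, every connected component of $\Qu(n)$ contains a quotient
which has a nonzero subsheaf of finite length. The bound on $n$ is
uniform when $E$ varies in a bounded family.
\end{lem}

\begin{proof}
Let $K\in\Qu(n)$ and assume that $E/K$ is pure. We look for an integral
curve $C$, a subsheaf of $E/K$ on $C$ of large degree, and a quotient
of $K$ on $C$ of degree bounded above.

Put $a=\lceil n/d\rceil-1$. Since $\chi((E/K)(-a))>0$, the sheaf $E/K$
contains $\OO_Z(a)$, for a pure curve $Z$ of degree at most $d$. An
integral curve of degree at most $d$ is cut out by forms of degree at
most $d$, set-theoretically and also scheme-theoretically at its
generic point. So, unless $Z$ is integral, multiplication by such a
form yields a nonzero subsheaf of the same kind with a strictly smaller
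cycle. After at most $d$ steps we get an integral curve $C$ and an
inclusion:
\[
\OO_C(b)\subset E/K,\qquad b\geq a-d^2.
\]

Next, fix an inclusion $E\subset\OO_X(l)^M$. The order of vanishing of
the subsheaf $E$ at points of $X$ is at most some constant $\nu$. At
the generic point of $C$ the sheaf $K$ contains $\cI_C^dE$. So $K$
vanishes along $C$ to some order $i\leq d+\nu$. Taking $i$-jets gives a
nonzero $\OO_X$-linear map from $K$ to
$(\mathrm{Sym}^i\Omega_X)(l)^M|_C$. Now $\Omega_X$ is a subbundle of a
sum of copies of some $\OO_X(l')$. Hence there is a surjection:
\[
K\to A,\qquad 0\neq A\subset\OO_C(c),
\]
where $c$ is bounded in terms of $E$ and $d$.

Let $K'$ be its kernel, and let $K''\subset E$ be the preimage of
$\OO_C(b)$. The sheaf $N=K''/K'$ is pure and fits into:
\[
0\to A\xrightarrow{\iota}N\to\OO_C(b)\to0.
\]
For a smooth point $x$ of $C$, consider the exact sequence:
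\[
\Hom_X(A(x),N)\to\Hom_X(A(x),\OO_C(b))\to\Ext^1_X(A(x),A).
\]
The middle term has dimension at least $\hh^0(\OO_C(b-c))-1$, which
tends to infinity with $n$. The last term has dimension bounded in
terms of $d$. Indeed $A$ is stable, being torsionfree of rank $1$ on an
integral curve of degree at most $d$. So, up to a twist by $\OO_X(t)$,
it lies in a bounded family, see \cite[Theorem 3.3.7]{HL}.

For $n\gg0$ there is thus a nonzero map $\varphi:A(x)\to N$. Any
nonzero map from $A$ or $A(x)$ to the pure sheaf $N$ is injective. In
particular $N/\varphi(A)$ contains $A(x)/A$, which has length $1$, and
$\varphi|_A$ is not proportional to $\iota$. The pencil spanned by
these two maps gives a flat family of sheaves $K_t$, $t\in\p^1$, with
$K'\subset K_t\subset K''$. It joins $K$ to a kernel whose quotient
contains $N/\varphi(A)$.

The sheaf $E$ entered the estimates only through $l$ and $\nu$, whence
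the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
If $K\in\Qu(n+1)$ and $E/K$ has a nonzero subsheaf of finite length,
then $K$ has colength $1$ in a member of $\Qu(n)$. By Lemma
\ref{lem:point}, the maps \eqref{eq:stab} are therefore surjective for
$n\gg0$. The sets involved are finite, so the maps are eventually
bijective. The theorem now follows from Lemma \ref{lem:limit}.
\end{proof}

\begin{rmk}\label{rmk:bound}
Unlike on $\p^3$, the Hilbert schemes of $X$ need not all be connected.
Let $X$ have genus $4$ and lie on a smooth quadric. The subschemes with
Hilbert polynomial $3t$ are plane cubics, so $\Hilb_{3t}(X)$ has two
connected components, one for each family of planes in the quadric. By
Theorem \ref{thm:quot} the two families are joined once enough points
are added.
\end{rmk}

We close with the consequence in rank $2$. Let $X$ have genus $9$.
Following \cite[Section 4]{BF9}, set $\Mo(6)=\Mo_X(2,1,6,0)$, which is
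a smooth plane quartic. For $d\geq6$, let $\Mo(d+1)$ be the irreducible
component containing the kernel of a surjection $G\to\OO_L$, where $G$
is general in $\Mo(d)$ and $L$ is a general line. The general member of
each $\Mo(d)$ is locally free.

\begin{cor}\label{cor:rank2}
Let $X$ have genus $9$ and let $d\geq6$. For even $c_3\ll0$, a single
connected component of $\Mo_X(2,1,d,c_3)$ contains every sheaf whose
double dual lies in $\Mo(d')$ for some $d'\leq d$.
\end{cor}

\begin{proof}
As $c_1=1$, a torsionfree sheaf is stable if and only if its double
dual is. Let $\Pi(c_3)$ be the set of connected components containing a
sheaf as in the statement. Passing to a subsheaf of colength $1$ gives
maps $\Pi(c_3)\to\Pi(c_3-2)$. They are surjective for $c_3\ll0$: for
$d'<d$ use the uniform bound in Lemma \ref{lem:point}, and for $d'=d$
the quotient of the double dual already has finite length. So it is
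enough to prove that the direct limit is a point.

By Lemma \ref{lem:limit}, the class of a sheaf in the limit depends
only on its double dual $E$. Call it $[E]$. Consider a flat family
$E_t$ of sheaves in $\Mo(d')$ over a smooth connected curve, with
reflexive general member. After a finite base change, choose a quotient
of the generic fibre, of dimension at most $1$ and degree $d-d'$, and
extend it to a flat family. The kernels form a flat family of stable
sheaves with double duals $E_t^{**}$. Hence $[E_t^{**}]$ does not
depend on $t$.

It follows that $[E]$ is constant on the reflexive members of the
irreducible variety $\Mo(d')$. For $d'\geq7$, this variety also
contains a sheaf whose double dual lies in $\Mo(d'-1)$. So the constant
is the same for all $d'$.
\end{proof}

\end{document}
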